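\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\len}{\mathrm{length}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}

\title{Growth of perimeter for vortex patches on the torus for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove linear growth of the perimeter, for all time, for smooth vortex patches on the flat torus, with no help from a wall, a symmetry, or a stable steady state. Every Euler flow that keeps away from shear flows on time average stretches every fine and tight family of discs at a linear rate. Consequently, every set whose energy exceeds an explicit threshold, for instance every set of small diameter, is an $L^1$ limit of smooth patches with linearly growing perimeter. We also show that the simply connected, almost square patches of Choi and Jeong grow forever, provided that the stick cut out of them carries a fixed share of the missing area.
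\end{abstract}

\maketitle

\section{Introduction}

\noindent The vorticity of an ideal fluid on $\T^2=(\R/2\pi\Z)^2$ has mean zero and obeys the Euler equation
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
By Yudovich's theorem (\cite{Y}), each bounded datum $\omega_0$ generates a unique global solution, and $\nrm{u(t)}_{L^2}$ is conserved. The vorticity is carried by the flow $\Phi_t$ of $u$, which consists of area-preserving homeomorphisms. We use the same symbol for its lift to $\R^2$. The \emph{patch} of a set $\Omega_0$ is the solution $\omega(t)=\mathbf 1_{\Omega_t}-|\Omega_0|/4\pi^2$, where $\Omega_t=\Phi_t(\Omega_0)$ and $|\cdot|$ denotes area.

A smooth patch boundary stays smooth (\cite{Ch,BeCo}), but its length is expected to grow as the patch sheds filaments. Choi and Jeong \cite{CJ} proved linear growth on long but finite time intervals, near the Bahouri--Chemin state \cite{BC} on $\T^2$ and near the disc in $\R^2$. They left open whether growth on the torus can last forever when the patches do not touch (\cite[Remark 1.4]{CJ}). Growth for all time has since been found near the Lamb dipole (\cite{CJ2}) and in the half cylinder (\cite{CJL}). Near the disc it was found by Drivas, Elgindi and Jeong \cite{DEJ} for a disconnected patch, and by Brownfield \cite{Br} for a simply connected one. In each of these works the velocity is known approximately at all times, because it stays near a stable solution. Far from equilibrium, Alazard and Said \cite{AS} showed that $\sup_t\nrm{\nabla\Phi_t}_{L^\infty}=\infty$ for every nonzero $\omega_0\in H^s(\T^2)$, $s>1$. This gives no rate and does not locate the stretching. For a patch, the stretching has to be found on the particular curves that generate the flow.

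\subsection{Main result}

Let $\mathcal S$ be the set of \emph{shear flows}, that is, of mean-zero fields $U(k\cdot x)k^\perp\in L^2(\T^2)$ with $k\in\Z^2\setminus\{0\}$. We say that a solution is \emph{$\delta$-far from shear up to time $T$} if
\begin{equation}\label{eq:far}
\frac1T\int_0^T\dist_{L^2}(u(t),\mathcal S)\,dt\ge\delta .
\end{equation}
An \emph{$(N,\eta)$-tiling} is a family of pairwise disjoint closed topological discs $C_1,\dots,C_N\subset\T^2$, called cells, such that
\[
1/N\le |C_j|\le 40/N\quad\text{for all } j,\qquad \Big|\T^2\setminus\bigcup_j C_j\Big|\le\eta .
\]
Their shapes are arbitrary. Given a solution, we put $L(t)=\sum_j\len(\partial\Phi_t(C_j))$.

\begin{theorem}[The general case: material discs]\label{thm:tiling}
Let $M,\delta>0$. For every sufficiently large $N$ there are $\eta,c,C>0$, depending only on $M,\delta,N$, with the following property. If $\nrm{\omega_0}_{L^\infty}\le M$ and the solution is $\delta$-far from shear up to time $T$, then every $(N,\eta)$-tiling satisfies
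\[
L(T)\ge cT-L(0)-C .
\]
\end{theorem}

Since $N$ and $\eta$ do not depend on the solution, the cells may be bounded by the jumps of the vorticity itself. In many cases \eqref{eq:far} follows from conservation laws, and we obtain the following.

\begin{theorem}[The general case: patches]\label{thm:patch}
Let $\Omega_*\subset\T^2$ be measurable with $0<|\Omega_*|<4\pi^2$, and let $u_*$ be the velocity of its patch at time zero. Assume that either
\begin{itemize}
\item[(i)] $\nrm{u_*}_{L^2}^2>|\Omega_*|^2/12$, or
\item[(ii)] $\Omega_*$ is invariant under the quarter turn $x\mapsto x^\perp$.
\end{itemize}
Then for every $\epsilon>0$ there are $c>0$ and an open set $\Omega_0$ with smooth boundary such that $|\Omega_0\triangle\Omega_*|<\epsilon$ and
\begin{equation}\label{eq:linear}
\len(\partial\Omega_t)\ge ct\quad\text{ for all }\quad t\ge0 .
\end{equation}
Without (i) or (ii), for any $\delta>0$ one can choose $\Omega_0$ so that the inequality in \eqref{eq:linear} holds at every time $t$ up to which the solution is $\delta$-far from shear.
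\end{theorem}

The last theorem returns to the setting of \cite{CJ}. Here $Q=(0,\pi)^2$, and the vorticity is odd in both variables and equals $\mathbf 1_{\Omega_t}$ on $Q$.

\begin{theorem}[The odd-odd case]\label{thm:odd}
For every $\delta>0$ there is $\epsilon>0$ with the following property. Let $\Omega_0$ be compactly contained in $Q$ and bounded by a smooth Jordan curve. Suppose that $Z_0=Q\setminus\Omega_0$ satisfies
\begin{itemize}
\item $|Z_0|\le\epsilon^2$, and
\item the mean value of $\dist(x,\partial Q)$ over $Z_0$ is at least $\delta$.
\end{itemize}
Then, with an absolute constant $c_0>0$,
\[
\len(\partial\Omega_t)\ge c_0\delta^2t-\len(\partial\Omega_0)-1\quad\text{ for all }\quad t\ge0 .
\]
\end{theorem}

\begin{remark}
Condition (i) holds for every set of small diameter, because the Green function of $-\Delta$ is at least $\frac1{2\pi}\log\frac1{|x|}-C$. In case (i) the growth is robust. It persists for every image of $\Omega_0$ under an area-preserving diffeomorphism whose energy is not much smaller than that of $\Omega_0$. In particular, none of these images is steady or periodic in time.

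For Theorem \ref{thm:odd}, remove from $Q$ a thin layer along $\partial Q$ and a stick of the same area joining a corner to the center. This is the shape considered in \cite{CJ}. Its perimeter is below $20$, and $\delta$ is an absolute constant.
\end{remark}

\begin{remark}
Average Theorem \ref{thm:tiling} over the translates of a tiling by squares. Whenever \eqref{eq:far} holds and $\Phi_T\in W^{1,1}_{loc}$, this gives $\nrm{\nabla\Phi_T}_{L^1(\T^2)}\ge cT-C$. Away from shear flows, the unbounded deformation of \cite{AS} is therefore at least linear, already in $L^1$.
\end{remark}

\begin{remark}
We do not know whether \eqref{eq:far} can be dropped. The twist used below does not detect shear flows, and our argument does not exclude a shear whose profile drifts slowly. The patches in Theorem \ref{thm:patch} have many components. Theorem \ref{thm:odd} does not cover sticks whose area is negligible compared with that of the layer.
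\end{remark}

We prove Theorems \ref{thm:tiling} and \ref{thm:patch} in Section \ref{sec:general}, and Theorem \ref{thm:odd} in Section \ref{sec:odd}. The starting point is that a material line element with direction $e=(\cos\varphi,\sin\varphi)$ satisfies
\begin{equation}\label{eq:key}
\omega\,\dot\varphi=|(e\cdot\nabla)u|^2+\det\nabla u ,
\end{equation}
and the last term has mean zero. This is a variant of the rotation virial of Alazard and Said \cite{AS}, in which a line element replaces the polar decomposition of $\nabla\Phi_t$. It makes the rotation number of Ruelle \cite{Ru}, weighted by vorticity, positive away from shear flows. However, infinitesimal rotation could be hidden inside the cells, where it costs no length. We therefore show that it is already visible in the braid of a bounded number of random particles. Averaging over braids is an idea of Gambaudo and Ghys \cite{GG}, and our twist is a version of the fractional Dehn twist coefficient (see \cite{HKM}).

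We then show that a tight tiling cannot carry this twist without being stretched. Its cells are always joined by very short segments, and these stay short for a long time because $u$ is log-Lipschitz. The cells can thus change their neighbors only slowly, however long they become. A related count of slow passings appears in \cite{Br}.

\section{The general case}\label{sec:general}

We write $\langle\cdot\rangle$ for the mean over $\T^2$. Unless stated otherwise, $C$ is an absolute constant.

\subsection{Rotation of line elements}

Let $\mathcal K$ be the set of mean-zero vorticities with $\nrm{\omega}_{L^\infty}\le M$. In the weak-$*$ topology it is a compact metrizable space. We use three standard facts (see \cite{MB,DE}).
\begin{itemize}
\item[(Y1)] For $|t-s|\le\tau$, the maps $\Phi_t\circ\Phi_s^{-1}$ have a modulus of continuity $m_\tau$ that depends only on $M$ and $\tau$.
\item[(Y2)] Equation \eqref{eq:Euler} defines a continuous flow on $\mathcal K$. If the data converge in $\mathcal K$, then $u$ and $\Phi$ converge uniformly on bounded time intervals.
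\item[(Y3)] We have $\nrm{\nabla u(t)}_{L^4}\le CM$. Hence $u(t)$ is differentiable almost everywhere, and
\[
g(t,x)=\sup_{y\ne x}\frac{|u(t,y)-u(t,x)|}{|y-x|}\qquad\text{satisfies}\qquad\nrm{g(t)}_{L^4}\le CM .
\]
Indeed, Morrey's inequality bounds $g^3$ by a multiple of the maximal function of $|\nabla u|^3$.
\end{itemize}
For distinct $x,y\in\R^2$, let $W_T(x,y)$ be the increment of $\arg(\Phi_t(y)-\Phi_t(x))$ over $0\le t\le T$. Then
\begin{equation}\label{eq:Wg}
|W_T(x,y)|\le\int_0^Tg(t,\Phi_t(x))\,dt .
\end{equation}
For almost every $x$, the matrix $A(t)=\nabla u(t,\Phi_t(x))$ is locally integrable in $t$. Let $v$ solve $\dot v=Av$ with $v(0)=(1,0)$, and let $\varphi(t,x)$ be the continuous argument of $v$ with $\varphi(0,x)=0$. Finally, let $D(\omega)$ be the mean over $\T^2$ of the square of the smallest singular value of $\nabla u$. This is a Borel function on $\mathcal K$.

\begin{lemma}\label{lem:rot}
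For every $\tau>0$ we have $\langle\omega_0\,\varphi(\tau,\cdot)\rangle\ge\int_0^\tau D(\omega(t))\,dt$. Moreover, for almost every $x$,
\begin{equation}\label{eq:chord}
\limsup_{y\to x}|W_\tau(x,y)-\varphi(\tau,x)|\le\pi .
\end{equation}
\end{lemma}

\begin{proof}
In the frame $(e,e^\perp)$, where $e=v/|v|$, write $A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Then $\dot\varphi=c$, $\omega=c-b$ and $\det A=-a^2-bc$, which gives \eqref{eq:key}. Since $\omega(t,\Phi_t(x))=\omega_0(x)$ and $\langle\det\nabla u\rangle=0$, the first claim follows by integration.

The chord $r=\Phi_t(y)-\Phi_t(x)$ solves $\dot r=(A+B_y)r$, where
\[
B_y=\big(u(t,\Phi_t(y))-u(t,\Phi_t(x))-Ar\big)\otimes r/|r|^2 .
\]
We have $|B_y|\le2g(t,\Phi_t(x))$, and $B_y(t)\to0$ as $y\to x$ whenever $u(t)$ is differentiable at $\Phi_t(x)$. Thus $\int_0^\tau|B_y|\,dt\to0$ for almost every $x$. Up to $o(1)$, the chord therefore turns by the same angle as the solution of $\dot v=Av$ with the same initial direction. Two independent solutions never become parallel, so the angles by which they turn differ by less than $\pi$. This proves \eqref{eq:chord}.
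\end{proof}

\begin{lemma}\label{lem:shear}
If $\omega\in\mathcal K$ and $D(\omega)=0$, then $u\in\mathcal S$.
\end{lemma}

\begin{proof}
Put $f=\nabla\Delta^{-1}\omega$. Its gradient is symmetric and singular almost everywhere. We use a theorem of Pakzad \cite{Pa}: if $f\in W^{1,2}(B;\R^2)$ has this property on a disc $B$, then each point of $B$ has a neighborhood on which $f$ is constant, or lies on a chord of $B$ on which $f$ is constant.

Let $F\subset\R^2$ be the set where $f$ is not locally constant. Letting the radius of $B$ tend to infinity, we see that each point of $F$ lies on a full line on which $f$ is constant. We may assume $u\ne0$. Then $f(\R^2)$ is uncountable while $f(\R^2\setminus F)$ is countable, so these lines carry at least two values. Lines with different values cannot cross, so all of them have a common direction $e$. A line of direction $e$ that misses $F$ also carries a constant value. Hence $e\cdot\nabla f=0$. The Fourier support of $u$ thus lies on a line through the origin, that is, $u\in\mathcal S$.
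\end{proof}

\subsection{The twist of a particle}

Let $P=(x_1,\dots,x_n)$ be distinct points of $\T^2$. Let $\widetilde P\subset\R^2$ be the set of all their lifts, and let $x$ be a lift of $x_1$. An \emph{arc} is a path $\alpha:[0,1]\to\R^2$ from $x$ to another point of $\widetilde P$ that meets $\widetilde P$ only at its ends. It need not be simple. A \emph{framing} of $\alpha$ is a continuous branch $\theta_\alpha(s)$ of $\arg(\alpha(s)-x)$ for $0<s\le1$. Let $\sigma$ be the segment from $x$ to a nearest point of $\widetilde P\setminus\{x\}$, with ties broken by a fixed rule. We give it a constant framing $\theta_\sigma$.

Let $p:\mathbb H\to\R^2\setminus\widetilde P$ be the holomorphic universal covering by the upper half plane. It is also the universal covering of $\T^2\setminus P$, a hyperbolic surface of finite area. We normalize it so that $p(w)\to x$ as $\mathrm{Im}\,w\to\infty$, and so that $w\mapsto w+1$ is one counterclockwise turn around $x$. Fix a branch $\Theta$ of $\arg(p-x)$ on $\mathbb H$.

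A framed arc has a unique lift that starts from $\infty$ and along which $\Theta=\theta_\alpha$. This lift ends at a parabolic point $\xi(\alpha)\in\R$. The point $\xi(\alpha)$ depends only on $\theta_\alpha(1)$ and on the homotopy class of $\alpha$, where homotopies may rotate the arc about its ends. Adding $2\pi$ to the framing adds $1$ to $\xi(\alpha)$. We define
\[
\theta^*(\alpha)=\theta_\sigma+2\pi\lfloor\xi(\alpha)-\xi(\sigma)\rfloor .
\]
Roughly speaking, this is the direction in which $\alpha$ leaves $x$ once it is pulled tight.

Let $h$ be an isotopy of $\T^2$ starting from the identity, lifted to $\R^2$. It takes $P$ to a new configuration $hP$. It takes a framed arc $\alpha$ to a framed arc $h\alpha$ for $hP$, the framing being continued along the isotopy. The \emph{twist} of $x_1$ is
\[
R(h;P)=\theta^*(h\sigma)-\theta^*(\sigma).
\]
It does not depend on the choice of $x$ or $\theta_\sigma$.

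\begin{lemma}\label{lem:twist}
The following hold.
\begin{itemize}
\item[(a)] Every framed arc satisfies $\inf\theta_\alpha-2\pi\le\theta^*(\alpha)\le\sup\theta_\alpha+2\pi$. In particular, if the chords from $x$ to the points of $\sigma$ all turn by angles in $[a,b]$ under $h$, then $R(h;P)\in[a-2\pi,b+2\pi]$.
\item[(b)] Every framed arc satisfies $|\theta^*(h\alpha)-\theta^*(\alpha)-R(h;P)|\le6\pi$. In particular, the twist of $h$ followed by $h'$ differs from $R(h;P)+R(h';hP)$ by at most $6\pi$.
\item[(c)] If $h^k\to h$ uniformly, then $|R(h^k;P)-R(h;P)|\le9\pi$ for large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $j$ be an integer with $\theta_\sigma+2\pi j<\inf\theta_\alpha$. The lift of $\sigma$ with framing $\theta_\sigma+2\pi j$ joins $\infty$ to $\xi(\sigma)+j$ and divides $\mathbb H$ into two parts. The lift of $\alpha$ is disjoint from it, since $\Theta$ takes larger values there. For the same reason it lies on the right side near $\infty$. Hence $\xi(\alpha)\ge\xi(\sigma)+j$, that is, $\theta^*(\alpha)\ge\theta_\sigma+2\pi j$. Taking the largest such $j$ gives the lower bound. The upper bound is proved in the same way.

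(b) The final map of $h$ is a homeomorphism from $\T^2\setminus P$ to $\T^2\setminus hP$, and it is isotopic to a quasiconformal one (see \cite{FM}). Consider its lift to $\mathbb H$ that fixes the cusp $\infty$ and respects the transported framings. This lift induces an increasing homeomorphism $f$ of $\R$ with $f(\xi+1)=f(\xi)+1$ and $\xi(h\alpha)=f(\xi(\alpha))$. Such a map changes the difference of two numbers by less than $1$. Before and after applying $h$, a difference of values of $\theta^*$ equals $2\pi$ times the difference of values of $\xi$, up to an error below $2\pi$. Adding the three errors for the pair $\alpha,\sigma$ gives the claim.

(c) Follow $h^k$ by an isotopy $\ell^k$ that moves $h^kP$ to $hP$ and is generated by a vector field whose $C^1$ norm tends to zero. By (a), its twist is at most $2\pi+o(1)$ in absolute value. For large $k$, the arcs $\ell^kh^k\sigma$ and $h\sigma$ have the same ends and are uniformly close. They are therefore homotopic, with the same framing at the far end. So the composed isotopy has twist $R(h;P)$, and (b) applies.
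\end{proof}

For a solution of \eqref{eq:Euler}, let $R_n(T)$ be the twist of $(\Phi_t)_{0\le t\le T}$, regarded as a function of $P$. Let $\E$ denote the mean over $P\in(\T^2)^n$. By Lemma \ref{lem:twist}(a), \eqref{eq:Wg} and (Y3),
\begin{equation}\label{eq:Rbound}
|R_n(T)|\le2\pi+\int_0^Tg(t,\Phi_t(x_1))\,dt,\qquad \big(\E R_n(T)^2\big)^{1/2}\le2\pi+CMT ,
\end{equation}
uniformly in $n$.

\subsection{Euler flows twist}

\begin{proposition}\label{prop:twist}
For $M,\delta>0$ there are $n_0,c_1,T_0>0$ with the following property. If $\omega_0\in\mathcal K$, $T\ge T_0$ and \eqref{eq:far} holds, then
\[
\max_{n\le n_0}\E|R_n(T)|\ge c_1T .
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are solutions $\omega^k$ and times $T_k\ge k$ for which \eqref{eq:far} holds and $\E|R_n(T_k)|\le T_k/k$ for all $n\le k$. Let $\mu_k$ be the time average over $[0,T_k]$ of the Dirac masses at $\omega^k(t)$. Along a subsequence, $\mu_k$ converges to a probability measure $\mu$ on $\mathcal K$. By (Y2), $\mu$ is invariant under \eqref{eq:Euler}, and
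\begin{equation}\label{eq:mufar}
\int\dist_{L^2}(u,\mathcal S)\,d\mu\ge\delta .
\end{equation}

Fix $\tau>0$. For $\omega\in\mathcal K$, put $q_n(\omega)=\E[\omega(x_1)R_n(\tau)]$, where the twist is that of the solution starting from $\omega$. By \eqref{eq:Rbound}, $q_n$ is bounded uniformly in $n$. Let $\omega'\to\omega$ in $\mathcal K$. By (Y2), Lemma \ref{lem:twist}(c) and \eqref{eq:Rbound}, replacing the twist of $\omega'$ by that of $\omega$ changes $q_n(\omega')$ by at most $9\pi M+o(1)$. After this replacement, weak-$*$ convergence applies. Hence the lower semicontinuous envelope $q_n^-$ of $q_n$ satisfies
\begin{equation}\label{eq:env}
q_n-9\pi M\le q_n^-\le q_n .
\end{equation}

For $0\le s<\tau$, divide $[0,T_k]$ into windows $[s+j\tau,s+(j+1)\tau]$ and at most two shorter intervals. The flow preserves the measure on $(\T^2)^n$ and the weight $\omega(x_1)$. So Lemma \ref{lem:twist}(b) and \eqref{eq:Rbound} give
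\[
\sum_jq_n^-(\omega^k(s+j\tau))\le M\,\E|R_n(T_k)|+6\pi M\,T_k/\tau+C(M,\tau).
\]
Integrate in $s$, divide by $T_k$ and let $k\to\infty$. By lower semicontinuity,
\begin{equation}\label{eq:qmu}
\int q_n^-\,d\mu\le6\pi M\quad\text{ for every } n .
\end{equation}

Now fix $\omega$, and let $x_1,x_2,\dots$ be independent uniform points of $\T^2$. Almost surely, the length of $\sigma$ tends to zero as $n\to\infty$. Lemma \ref{lem:twist}(a) and \eqref{eq:chord} then give
\[
\limsup_{n\to\infty}|R_n(\tau)-\varphi(\tau,x_1)|\le3\pi .
\]
The first bound in \eqref{eq:Rbound} provides an integrable majorant. Using Lemma \ref{lem:rot} and \eqref{eq:env}, we get
\[
\liminf_{n\to\infty}q_n^-(\omega)\ge\int_0^\tau D(\omega(t))\,dt-12\pi M .
\]
Fatou's lemma, \eqref{eq:qmu} and the invariance of $\mu$ yield $\tau\int D\,d\mu\le18\pi M$. As $\tau$ is arbitrary, $D=0$ holds $\mu$-almost everywhere. By Lemma \ref{lem:shear}, this contradicts \eqref{eq:mufar}.
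\end{proof}

\subsection{A tiling prevents twisting}

\begin{proposition}\label{prop:lock}
Let $M,\epsilon>0$ and $n\ge1$. For every sufficiently large $N$ there are $\eta,C_1>0$ such that every $\omega_0\in\mathcal K$ and every $(N,\eta)$-tiling satisfy
\[
\E|R_n(T)|\le\epsilon T+C_1\big(1+L(0)+L(T)\big)\quad\text{ for all }\quad T>0 .
\]
\end{proposition}

We need a standard fact from surface topology.

\begin{lemma}\label{lem:straight}
A connected graph embedded in $\T^2$ with at most $m$ edges can be carried, by an isotopy of $\T^2$, to a union of at most $C(m)$ straight segments.
\end{lemma}

\begin{proof}
By the Schoenflies theorem and the classification of surfaces, a subdivision of the graph extends to a triangulation whose size is bounded in terms of $m$. There are finitely many combinatorial types of such triangulations, and we fix a piecewise linear model of each. So some homeomorphism $F$ takes the graph to a union of at most $C(m)$ segments. Let $B\in GL_2(\Z)$ be the action of $F$ on homology. Then $B^{-1}\circ F$ is isotopic to the identity (see \cite{FM}), and $B^{-1}$ takes segments to segments.
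\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lock}]
We may assume that $L(0)$ and $L(T)$ are finite. Call $P$ \emph{good} if each $x_i$ is interior to a cell and the cell of $x_1$ contains no other $x_i$. The remaining configurations have probability at most $Cn(\eta+1/N)$. By \eqref{eq:Rbound}, they contribute at most $2\pi+\epsilon T/2$ to $\E|R_n(T)|$, provided that $N$ is large and $\eta\le1/N$.

Fix such an $N$ and a good $P$, and let $C_*$ be the cell of $x_1$. Below, $C_N$ denotes constants depending only on $N$. Let $\tau>0$ be chosen later, and put $J=\lceil T/\tau\rceil$ and $t_i=iT/J$. We take $\eta$ so small that
\begin{equation}\label{eq:eta}
N\,m_\tau(8\pi N\eta)\le\frac1{8\pi N}.
\end{equation}

\medskip
\noindent Step 1: short cuts. The \emph{gap} at time $t$ is the complement of the cells $\Phi_t(C_j)$. A \emph{cut} is the closure of a component of the intersection of the gap with a horizontal circle. For $i=0,\dots,J$ we select at most $N$ cuts at time $t_i$, lying on one circle, such that:
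\begin{itemize}
\item each has length at most $8\pi N\eta$;
\item for $i\ge1$, they are disjoint from the images under $\Phi_{t_i}\circ\Phi_{t_{i-1}}^{-1}$ of the cuts selected at time $t_{i-1}$;
\item there is a homologically nontrivial closed walk, starting on $\partial\Phi_{t_i}(C_*)$, that runs along these cuts at most $2N$ times in total and otherwise follows cell boundaries.
\end{itemize}

The heights of the circles that meet $\Phi_{t_i}(C_*)$ form a set of measure at least $1/(2\pi N)$. The heights at which the gap has length greater than $8\pi N\eta$ have measure at most $1/(8\pi N)$. By (Y1) and \eqref{eq:eta}, so do the heights met by the images of the previous cuts. Hence some circle meets $\Phi_{t_i}(C_*)$ and has neither defect. All its cuts have the first two properties.

Lift this circle to a line, and consider the segment from a point $y$ in a lift of $\Phi_{t_i}(C_*)$ to $y+(2\pi,0)$. It meets finitely many lifted cells. Go to the last point of the current cell on this segment, cross the gap to the next cell, and repeat until the cell of $y+(2\pi,0)$ is reached. This gives a closed walk with nonzero homology in a finite connected graph, whose vertices are cells and whose edges are cuts. Choose a spanning tree of this graph. One of the corresponding fundamental cycles, based at $\Phi_{t_i}(C_*)$, has nonzero homology. It uses at most $N$ different cuts and at most $2N$ steps. This proves the third property.

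\medskip
\noindent Step 2: arcs. Fix a simple path $\kappa$ from $x_1$ to a point $z\in\partial C_*$ that runs through the interior of $C_*$. Base the walk of Step 1 at $\Phi_{t_i}(z)$, joining successive cuts by simple arcs of cell boundaries. Pull it back by $\Phi_{t_i}$ to a loop $\gamma_i$ at $z$. Let $\alpha_i$ be the lift, starting at $x$, of the path that follows $\kappa$, then $\gamma_i$, and then $\kappa$ backwards. Since $P$ is good and $\gamma_i$ has nonzero homology, $\alpha_i$ is an arc. It ends at a lattice translate of $x$.

For arcs that end at a lattice translate of $x$, define
\[
w(\alpha)=\theta^*(\alpha)-\theta_\alpha(1),
\]
which does not depend on the framing. The chord joining the ends of such an arc stays constant during any isotopy $h$. So Lemma \ref{lem:twist} gives
\begin{equation}\label{eq:w}
|w(\alpha)|\le\osc\,\theta_\alpha+2\pi,\qquad |w(h\alpha)-w(\alpha)-R(h;P)|\le6\pi .
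\end{equation}

\medskip
\noindent Step 3: consecutive arcs. We claim that
\begin{equation}\label{eq:step}
|w(\alpha_i)-w(\alpha_{i+1})|\le C_N .
\end{equation}
Consider $\kappa$, the boundaries of the cells visited by $\gamma_i$ or $\gamma_{i+1}$, and the pulled-back cuts of both loops. The two families of cuts are disjoint, so these curves form a connected embedded graph with at most $CN$ edges. Both arcs project to walks of at most $C_N$ steps in this graph.

Let $h$ be the isotopy given by Lemma \ref{lem:straight}. Then $h\alpha_i$ and $h\alpha_{i+1}$ are polygonal paths with at most $C_N$ sides. The framing is constant on the first side and varies by at most $\pi$ on each of the others. By the first inequality in \eqref{eq:w}, $|w(h\alpha_i)|$ and $|w(h\alpha_{i+1})|$ are at most $C_N$. Now apply the second inequality to both arcs and subtract. The term $R(h;P)$ cancels, and \eqref{eq:step} follows.

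\medskip
\noindent Step 4: the first and last arcs. Put
\[
e_t(y)=\sum_j\int_{\partial\Phi_t(C_j)}\frac{ds(y')}{\dist_{\T^2}(y',y)},\qquad\text{so that}\qquad\langle e_t\rangle\le CL(t).
\]
In $\Phi_T\alpha_J$, replace both copies of $\Phi_T(\kappa)$ by the following path: the segment from $\Phi_T(x_1)$ to a nearest point of $\partial\Phi_T(C_*)$, and then a simple boundary arc to $\Phi_T(z)$. This changes neither the homotopy class nor $w$, because $C_*$ is a disc containing no other point of $P$. The new arc consists of at most $2N+2$ straight segments and at most $2N+3$ simple arcs of cell boundaries. On each boundary arc the framing varies by at most $e_T(\Phi_T(x_1))$. The same reasoning applies to $\alpha_0$ at time zero. By \eqref{eq:w},
\[
|w(\Phi_T\alpha_J)|\le C_N\big(1+e_T(\Phi_T(x_1))\big),\qquad|w(\alpha_0)|\le C_N\big(1+e_0(x_1)\big).
\]

Finally, \eqref{eq:w} and \eqref{eq:step} give
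\[
|R_n(T)|\le6\pi+|w(\Phi_T\alpha_J)|+|w(\alpha_J)|\le C_N\big(1+T/\tau+e_0(x_1)+e_T(\Phi_T(x_1))\big).
\]
We choose $\tau=2C_N/\epsilon$, and then $\eta$ according to \eqref{eq:eta}. Integration over the good configurations completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:tiling} and \ref{thm:patch}}

\begin{proof}[Proof of Theorem \ref{thm:tiling}]
Take $n_0,c_1,T_0$ from Proposition \ref{prop:twist}. Apply Proposition \ref{prop:lock} with $\epsilon=c_1/2$ for each $n\le n_0$, using a common $N$, $\eta$ and $C_1$. For $T\ge T_0$ we obtain $c_1T/2\le C_1(1+L(0)+L(T))$. Smaller times are absorbed in the constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
We first bound the distance to shear flows. For a primitive vector $k\in\Z^2$, let $\Pi_k$ be the projection onto the Fourier modes in $\Z k$. Then $\dist_{L^2}(u,\mathcal S)^2=\nrm{u}_{L^2}^2-\sup_k\nrm{\Pi_ku}_{L^2}^2$. For a patch we have $|\int\omega\,e^{-ijk\cdot x}dx|\le|\Omega_0|$ at all times, so
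\[
\nrm{\Pi_ku}_{L^2}^2\le\frac{|\Omega_0|^2}{4\pi^2}\sum_{j\ne0}\frac1{j^2|k|^2}\le\frac{|\Omega_0|^2}{12}.
\]
If $\Omega_0$ is invariant under the quarter turn, then so is $\Omega_t$. In that case $\Pi_ku$ and $\Pi_{k^\perp}u$ are orthogonal and have equal norms, so $\nrm{\Pi_ku}_{L^2}^2\le\frac12\nrm{u}_{L^2}^2$.

Energy is conserved and depends continuously on $\mathbf 1_{\Omega_0}\in L^1$. Hence in both cases there is $\delta>0$ such that $\dist_{L^2}(u(t),\mathcal S)\ge\delta$ for all $t$, whenever $|\Omega_0\triangle\Omega_*|$ is small enough and, in case (ii), $\Omega_0$ is symmetric. We decrease $\epsilon$ accordingly. It remains to prove the last assertion of the theorem, with a symmetric $\Omega_0$ in case (ii).

Divide $\T^2$ into $N=m^2$ equal squares, with a vertex at the origin. Call a square \emph{full} if more than half of it lies in $\Omega_*$. Take $N$ so large that Theorem \ref{thm:tiling} applies with $M=1$, and that the union of the full squares differs from $\Omega_*$ by area less than $\epsilon/3$. Let $\eta$ be given by that theorem. We may assume $\eta<\min\{1,\epsilon/3\}$.

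In the interior of the $j$-th square choose smooth closed discs $C_j'\subset\mathrm{int}\,C_j$, such that $C_j'$ covers the square up to area $\eta/N$. We take them invariant under the quarter turn about the center of the square, and the same in all squares up to translation. Let $\Omega_0$ be the union of the discs $\mathrm{int}\,C_j$ in the full squares and the thin rings $(\mathrm{int}\,C_j)\setminus C_j'$ in the other squares. Then $|\Omega_0\triangle\Omega_*|<\epsilon$, and $\Omega_0$ is symmetric if $\Omega_*$ is.

The discs $C_j$ form an $(N,\eta)$-tiling, and $\partial C_j\subset\partial\Omega_0$ for all $j$. Thus $\len(\partial\Omega_t)\ge L(t)\ge ct-L(0)-C$ whenever \eqref{eq:far} holds with $T=t$. By the isoperimetric inequality, $L(t)$ is also bounded below by a positive constant. After decreasing $c$, we obtain \eqref{eq:linear}.
\end{proof}

\section{The odd-odd case}\label{sec:odd}

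\begin{proof}[Proof of Theorem \ref{thm:odd}]
By symmetry, the flow preserves $Q$ and fixes its corners. On $Q$ we have $u=\nabla^\perp\psi$, where $\Delta\psi=\mathbf 1_{\Omega_t}$ and $\psi=0$ on $\partial Q$. Let $\psi^{BC}\le0$ and $u^{BC}$ be the corresponding objects when $\Omega_t$ is replaced by $Q$. Put $Z_t=Q\setminus\Omega_t$, $a=|Z_0|$ and $L(t)=\len(\partial\Omega_t)$. We estimate
\[
I=\int_{Z_0}\int_QW_T(x,y)\,dy\,dx
\]
from below and from above.

\medskip
\noindent Step 1: lower bound. As in \cite{CJ}, the Biot--Savart law gives
\begin{equation}\label{eq:close}
\nrm{u-u^{BC}}_{L^\infty}+\nrm{\psi-\psi^{BC}}_{L^\infty}\le Ca^{1/2}.
\end{equation}
Since $\Delta(\psi^{BC}-\psi)=\mathbf 1_{Z_t}$, integration by parts yields
\[
\nrm{u}_{L^2(Q)}^2=\nrm{u^{BC}}_{L^2(Q)}^2-2\int_{Z_t}|\psi^{BC}|+O(a^{3/2}).
\]
Comparison with an inscribed disc shows that $|\psi^{BC}(x)|\ge\frac14\dist(x,\partial Q)^2$. Hence $\int_{Z_0}|\psi^{BC}|\ge\delta^2a/4$ by Jensen's inequality. Conservation of energy and \eqref{eq:close} then give
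\begin{equation}\label{eq:deep}
-\int_{Z_t}\psi\ge\frac{\delta^2a}4-Ca^{3/2}\quad\text{ for all }\quad t\ge0 .
\end{equation}

Let $v(x)=\frac1{2\pi}\int_Q\frac{(x-y)^\perp}{|x-y|^2}\,dy$. Both $v$ and $u^{BC}$ are bounded and have curl $1$ in $Q$, so $v=u^{BC}+\nabla H$ for a fixed Lipschitz function $H$. Integrating by parts and using $\psi=0$ on $\partial Q$, we find
\[
\frac1{2\pi}\int_Q\frac{(u(x)-u(y))\cdot(x-y)^\perp}{|x-y|^2}\,dy=u(x)\cdot v(x)-\psi(x).
\]
The integrand on the left is the angular velocity of the chord from $x$ to $y$. The term $u\cdot\nabla H$ is a time derivative along trajectories. Also, $u\cdot u^{BC}\ge-\frac14|u-u^{BC}|^2\ge-Ca$. With \eqref{eq:deep}, we conclude that
\begin{equation}\label{eq:Ilow}
I\ge\frac\pi2\delta^2aT-Ca^{3/2}T-Ca .
\end{equation}

\medskip
\noindent Step 2: upper bound. The angular velocity of a chord is at most $C$ divided by its length. So the pairs with $y\in Z_0$ contribute at most $Ca^{3/2}T$ to $I$.

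For the other pairs, put $\tau=16\pi^2/\delta^2$, $J=\lceil T/\tau\rceil$ and $t_i=iT/J$. Assume that $\epsilon$ is so small that $a\le0.4$ and $m_\tau(a)\le1$. At each time $t_i$ we choose a horizontal segment $\beta_i$ from the left side of $Q$ to the first point of $\overline{\Omega_{t_i}}$ at that height. We require that it has length at most $a$ and, for $i\ge1$, that it avoids the image of $\beta_{i-1}$ under the flow. This is possible because the heights met by $\Omega_{t_i}$ have measure at least $3$, while each requirement excludes a set of measure at most $1$.

The arcs $\Phi_{t_i}^{-1}(\beta_i)$ join the two boundary circles of the annulus $\overline{Z_0}$, and consecutive arcs are disjoint. Pass to the universal cover of this annulus, which is a strip. The lifts of the $i$-th arc divide the strip into fundamental domains, which we number counterclockwise. Fix lifts of $x\in Z_0$ and of the corner $o=(0,0)$, and let $\nu_i$ be the difference between the numbers of their domains. The lifts of two disjoint arcs alternate along the strip, so $|\nu_{i+1}-\nu_i|\le1$. Hence $|\nu_J-\nu_0|\le J$.

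For $y\in\Omega_0$, let $\Theta_t$ be a branch of $\arg(\Phi_t(\cdot)-\Phi_t(y))$ on the strip, continuous in $t$. It increases by $2\pi$ under the deck transformation, and it is harmonic in the coordinates of time $t$. In these coordinates, at time $t=t_i$, a fundamental domain is bounded by two copies of $\beta_i$, one of $\partial Q$ and one of $\partial\Omega_t$. By the maximum principle, the oscillation of $\Theta_t$ on this domain is at most $4\pi+e_t(y)$, where
\[
e_t(y)=\int_{\partial\Omega_t}\frac{ds(y')}{|y'-\Phi_t(y)|},\qquad\int_{\Omega_0}e_t(y)\,dy\le CL(t).
\]
Therefore $|\Theta_{t_i}(x)-\Theta_{t_i}(o)-2\pi\nu_i|\le4\pi+e_{t_i}(y)$. We use this for $i=0$ and $i=J$. Since $o$ is a fixed corner, $|W_T(o,y)|\le\pi/2$, and so
\[
|W_T(x,y)|\le2\pi J+9\pi+e_0(y)+e_T(y).
\]
Integrate over $Z_0\times\Omega_0$ and use $2\pi^3/\tau=\pi\delta^2/8$ to get
\begin{equation}\label{eq:Iup}
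I\le\frac\pi8\delta^2aT+Ca^{3/2}T+Ca\big(1+L(0)+L(T)\big).
\end{equation}

Comparing \eqref{eq:Ilow} with \eqref{eq:Iup} and dividing by $a$, we obtain
\[
C\big(1+L(0)+L(T)\big)\ge\Big(\frac{3\pi}8\delta^2-C\epsilon\Big)T .
\]
The right side is at least $\delta^2T$ when $\epsilon$ is small in terms of $\delta$. This proves the theorem.
\end{proof}

\end{document}
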